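\documentclass[11pt]{amsart}

\usepackage{xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage{amssymb}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Uk}{\mathcal{U}_k}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\XXX}{\mathbf{X}}
\newcommand{\YYY}{\mathbf{Y}}
\newcommand{\EEE}{\mathbf{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\bt}{\mathsf{bot}}
\newcommand{\ct}{\mathsf{cycletype}}
\newcommand{\Dim}{\operatorname{Dim}}

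\title[Uniform block permutations and monomials]
{Characters of uniform block permutations and factorizations of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the plethystic formula of Orellana, Saliola, Schilling and Zabrocki
for the irreducible characters of the uniform block permutation algebra. The enumeration of
merged cycles in the original proof is replaced by one bijection, which amounts to factoring
monomials into variables. The enumeration then follows as a corollary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The partition algebra of Martin~\cite{Martin} and Jones~\cite{Jones} describes the operators on a
tensor power of $\CC^n$ that commute with the permutation matrices. Tanabe~\cite{Tanabe} studied
the corresponding question for groups of monomial matrices. Among the resulting algebras is
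Kosuda's party algebra~\cite{Kosuda}, which is the algebra of the monoid $\Uk$ of uniform block
permutations~\cite{FitzGerald}.

The irreducible characters $\chi^{\vec\lambda}_{\Uk}$ of this monoid are labelled by tuples of
partitions $\vec\lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ with $\sum_j j|\lambda^{(j)}|=k$.
Orellana, Saliola, Schilling and Zabrocki introduced a Frobenius characteristic map $\phi_{\Uk}$,
with values in symmetric functions on alphabets $X_1,\ldots,X_k$, and determined the whole
character table by proving \cite[Theorem~5.4]{OSSZ} that
\begin{equation}\label{eq:intro}
    \phi_{\Uk}\big(\chi^{\vec\lambda}_{\Uk}\big)
    = s_{\lambda^{(1)}}[E_1]\,s_{\lambda^{(2)}}[E_2]\cdots s_{\lambda^{(k)}}[E_k].
\end{equation}
Here the brackets denote plethysm and $E_r$ is the characteristic of the trivial character of
$\mathcal{U}_r$.

In this paper, we prove~\eqref{eq:intro} by comparing coefficients of monomials. Give the variables
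of $X_j$ degree $j$, so that $E_r$ is the sum of all monomials of degree $r$. On the right side
of~\eqref{eq:intro}, each block of size $r$ of a set partition is colored by a monomial of
degree $r$. On the left side, it is filled with smaller blocks, and each of these is colored by a
variable whose degree is its size. The two sides agree because a monomial is the same thing as a
multiset of variables. This observation is Proposition~\ref{prop:bijection}, and the formula follows
from it in one chain of equalities.

The only earlier proof of~\eqref{eq:intro} that we know is the one in~\cite{OSSZ}, which compares
coefficients of power sums. (That paper also reports character tables announced without proof by
Naruse.) The proof writes the characters in terms of the number $b_{\vec\mu}^{\vec\nu}$ of ways to
merge the blocks of an element of cycle type $\vec\mu$ into a block permutation of cycle type
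$\vec\nu$. It classifies the mergings of one cycle and then of several cycles, obtains a
multinomial sum over arrays of tuples of partitions, rewrites the sum using orders of centralizers,
and matches the result with the expansion of a plethysm
\cite[Proposition~4.6, Lemmas~4.9 and~4.11, Proposition~4.12, Corollaries~4.14 and~5.3]{OSSZ}.
None of these steps is needed in our proof. Instead, the plethystic formula for
$b_{\vec\mu}^{\vec\nu}$ comes out at the end, as Corollary~\ref{cor:b}.

The ideas we borrow are classical. Reading a Frobenius characteristic as a generating function for
colorings (Lemma~\ref{lem:coloring}) goes back to Schur and to P\'olya~\cite{Polya}. Realizing
plethysm by using composite objects as colors is familiar from polynomial functors
\cite[Chapter~I, Appendix~A]{Macdonald} and from Joyal's species~\cite{Joyal}. Factorizations of
monomials appear as multiset partitions in Harman's work on monomial matrices~\cite{Harman}, and as
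vector partitions in the proof of Littlewood's restriction formula by Narayanan, Paul, Prasad and
Srivastava~\cite{NPPS}, which is close in spirit to the argument here. Our contribution is to apply
this viewpoint to all the maximal subgroups of $\Uk$ at once. We assume no result of~\cite{OSSZ}
and nothing about plethysm beyond its definition. Apart from basic representation theory, the only
input is Frobenius's formula for the characters of the symmetric group.

Section~\ref{sec:monoid} recalls the monoid and its representations, with proofs of the standard
facts needed to state the theorem. Section~\ref{sec:colorings} introduces colorings and gives the
bijection. The character formula and its consequences are proved in Section~\ref{sec:characters}.

\section{The monoid $\Uk$ and its representations}
\label{sec:monoid}

We define $\Uk$ in Section~\ref{sec:ubp} and its modules in Section~\ref{sec:modules}, with the
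conventions of~\cite{OSSZ}. Sections~\ref{sec:irreps} and~\ref{sec:cycletype} verify how the rows
and the columns of the character table are labelled. Their results are instances of the general
theory of finite monoids \cite[Chapters~5 and~7]{Steinberg}, and a reader who knows this may skip
the two proofs. Throughout, $k\geqslant1$ and all modules are finite dimensional over $\CC$.

\subsection{Uniform block permutations}
\label{sec:ubp}

We regard a set partition of $[k]=\{1,\ldots,k\}$ as the set of its blocks. Its \defn{type} is the
partition $(1^{a_1}\cdots k^{a_k})$, where $a_j$ counts the blocks of size $j$. Fix a set $R$ that
contains one set partition of each type. We write $\rho\leqslant\gamma$ when $\rho$ refines
$\gamma$, and $\vee$ for the join in this order. Let $I_k$ be the set of tuples of partitions
$\vec\lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ with $\sum_j j|\lambda^{(j)}|=k$. The
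\defn{type} of $\vec\lambda$ is $(1^{a_1}\cdots k^{a_k})$ with $a_j=|\lambda^{(j)}|$.

A \defn{uniform block permutation} is a size-preserving bijection $d\colon\tp(d)\to\bt(d)$ between
two set partitions of $[k]$. Its diagram has two rows of $k$ vertices and one connected component
for each $A\in\tp(d)$, made of $A$ in the upper row and $d(A)$ in the lower row. These elements form
a monoid $\Uk$. To compute $dd'$, glue the lower row of $d$ to the upper row of $d'$, take connected
components and erase the glued row. In particular, $dd'=d'\circ d$ if $\bt(d)=\tp(d')$.

The components meet the glued row in the blocks of $\bt(d)\vee\tp(d')$. Thus the number of
components, which we denote by $n(\cdot)$, satisfies
\begin{equation}\label{eq:blocks}
    n(dd')=|\bt(d)\vee\tp(d')|\leqslant\min\{n(d),n(d')\}.
\end{equation}
Also $\bt(dd')\geqslant\bt(d')$, and by~\eqref{eq:blocks} equality holds exactly when
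$\bt(d)\leqslant\tp(d')$.

For a set partition $\pi$ of type $(1^{a_1}\cdots k^{a_k})$, the elements with $\tp(d)=\bt(d)=\pi$
form the \defn{maximal subgroup} $G_\pi\simeq\Sg_{a_1}\times\cdots\times\Sg_{a_k}$, whose identity
we call $e_\pi$. If all blocks of $\pi$ are singletons, then $G_\pi=\Sg_k$ and $e_\pi$ is the
identity of $\Uk$.

\subsection{Sch\"utzenberger representations}
\label{sec:modules}

Let $L_\pi=\{\ell\in\Uk:\bt(\ell)=\pi\}$. Since left multiplication can only coarsen the lower row,
the rule
\[
    d\odot\ell=
    \begin{cases}
        d\ell, & \text{if $d\ell\in L_\pi$, that is, if $\bt(d)\leqslant\tp(\ell)$,}\\
        0, & \text{otherwise}
    \end{cases}
\]
makes $\CC L_\pi$ a $\Uk$-module, the \defn{Sch\"utzenberger representation}. Right multiplication
by $G_\pi$ preserves $L_\pi$ and does not change $\tp(\ell)$, so it commutes with this action.
Each $G_\pi$-module $V$ therefore gives a $\Uk$-module
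\[
    W(V)=\CC L_\pi\otimes_{G_\pi}V.
\]

Let $\rho$ be another set partition of $[k]$. A \defn{packing} of $\rho$ into $\pi$ is a map
$f\colon\rho\to\pi$ such that
\[
    \sum_{A:\,f(A)=B}|A|=|B|\qquad\text{for every }B\in\pi.
\]
The set $P(\rho,\pi)$ of packings carries a left action of $G_\rho$ and a right action of $G_\pi$,
given by $gfh=h\circ f\circ g$.

\begin{lemma}\label{lem:packing}
As $G_\rho$-modules, $e_\rho W(V)\simeq\CC P(\rho,\pi)\otimes_{G_\pi}V$.
\end{lemma}

\begin{proof}
The idempotent $e_\rho$ fixes those $\ell\in L_\pi$ with $\rho\leqslant\tp(\ell)$ and kills the
others. To give such an $\ell$ is to say, for each $A\in\rho$, which block $f(A)\in\pi$ lies in its
component. The condition that $\ell$ preserve sizes says that $f$ is a packing. In the product
$g\ell h$, the block $A$ is joined to $g(A)$, then to $f(g(A))$, and then to $h(f(g(A)))$. Hence the
direct summand $e_\rho\odot\CC L_\pi$ of the right module $\CC L_\pi$ is isomorphic to
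$\CC P(\rho,\pi)$ as a $(G_\rho,G_\pi)$-bimodule. Now tensor with $V$.
\end{proof}

\subsection{Irreducible representations}
\label{sec:irreps}

Given $\vec\lambda\in I_k$, let $\pi\in R$ have the same type, and let $V^{\vec\lambda}$ be the outer
tensor product of the Specht modules indexed by $\lambda^{(1)},\ldots,\lambda^{(k)}$. Each
irreducible $G_\pi$-module arises once in this way. As in \cite[Section~3.5]{OSSZ}, put
$W^{\vec\lambda}=W(V^{\vec\lambda})$, and let $\chi^{\vec\lambda}_{\Uk}$ be its character. The next
statement is a case of the theorem of Clifford, Munn and Ponizovski\u{\i}.

\begin{prop}\label{prop:irreps}
The modules $W^{\vec\lambda}$, for $\vec\lambda\in I_k$, are irreducible and pairwise nonisomorphic,
and every irreducible $\Uk$-module is isomorphic to one of them.
\end{prop}

\begin{proof}
Write $V=V^{\vec\lambda}$. For each of the $N_\pi$ set partitions $\gamma$ having the type of $\pi$,
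choose an element $\ell_\gamma\colon\gamma\to\pi$ of $L_\pi$, with $\ell_\pi=e_\pi$. Every element
of $L_\pi$ is uniquely of the form $\ell_\gamma h$ with $h\in G_\pi$, so
\begin{equation}\label{eq:summands}
    W(V)=\bigoplus_\gamma\ell_\gamma\otimes V.
\end{equation}
Distinct set partitions of one type are incomparable. Hence the inverse bijection
$\ell_\gamma^{-1}\in\Uk$ sends $\ell_\gamma\otimes v$ to $e_\pi\otimes v$ and kills the other
summands. A nonzero submodule therefore meets $e_\pi\otimes V$ nontrivially. It then contains
$e_\pi\otimes V$, as $V$ is irreducible, and this summand generates $W(V)$.

The maximal $\rho$ with $e_\rho W(V)\neq0$ are those having the type of $\pi$, and
$e_\pi W(V)\simeq V$. So the module determines $\vec\lambda$. Finally,
$\sum_{\vec\lambda}(\dim W^{\vec\lambda})^2=\sum_{\pi\in R}N_\pi^2|G_\pi|=|\Uk|$, and by
Wedderburn's theorem there is no other irreducible module.
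\end{proof}

\subsection{Cycle type}
\label{sec:cycletype}

The \defn{cycle type} of $g\in G_\rho$ is the tuple $\ct(g)=\vec\mu\in I_k$ in which $\mu^{(j)}$
lists the lengths of the cycles of $g$ on the blocks of size $j$. For a general $d\in\Uk$, let
$d^\omega$ with $\omega\geqslant1$ be its idempotent power, and put $\ct(d)=\ct(d^{\omega+1})$. This
makes sense by the first part of the next lemma.

\begin{lemma}\label{lem:class}
For every $d\in\Uk$, the element $d^{\omega+1}$ lies in some $G_\rho$. The trace of $d$ on a given
$\Uk$-module depends only on $\ct(d)$.
\end{lemma}

\begin{proof}
The element $g=d^{\omega+1}$ satisfies $g^{\omega+1}=g$. By~\eqref{eq:blocks},
$n(g)\leqslant n(g^2)=|\bt(g)\vee\tp(g)|$, which forces $\bt(g)=\tp(g)$.

A module is the direct sum of the image and the kernel of $d^\omega$, and both are stable under $d$.
On the image $d$ and $g$ agree, and on the kernel both are nilpotent, so they have the same trace.
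If $g\in G_\rho$ and $g'\in G_{\rho'}$ have the same cycle type, then matching up their cycles gives
a size-preserving bijection $\rho\to\rho'$ that carries $g$ to $g'$. Any element of $\Sg_k$ inducing
this bijection conjugates $g$ to $g'$, so these two also have the same trace.
\end{proof}

\section{Symmetric functions and colorings}
\label{sec:colorings}

After fixing notation in Section~\ref{sec:alphabets}, we express the Frobenius characteristic of a
$G_\pi$-module through colorings in Section~\ref{sec:frobG}. The bijection on which the paper rests
is in Section~\ref{sec:bijection}.

\subsection{Alphabets of variables and of monomials}
\label{sec:alphabets}

We write $p_\mu$, $h_a=s_a$ and $s_\lambda$ for the power sum, complete and Schur symmetric
functions, and $z_\mu$ for the order of the centralizer of a permutation of cycle type $\mu$.
\defn{Frobenius's formula} \cite[Section~I.7]{Macdonald} states that the character $\chi^\lambda$ of
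the Specht module indexed by $\lambda\vdash a$ satisfies
\begin{equation}\label{eq:frobenius}
    s_\lambda=\sum_{\mu\vdash a}\chi^\lambda(\mu)\frac{p_\mu}{z_\mu};
    \qquad\text{in particular,}\qquad
    h_a=\sum_{\mu\vdash a}\frac{p_\mu}{z_\mu}.
\end{equation}

Let $\XXX=(X_1,\ldots,X_k)$ be disjoint sets of variables, where each variable of $X_j$ has
\defn{degree} $j$. We take the $X_j$ to be finite with at least $k$ elements each. The power sums
$p_i[X_j]$ with $i\leqslant k$ are then algebraically independent, so identities of degree $k$ in
these alphabets are equivalent to identities in infinite alphabets. For $\vec\mu\in I_k$, put
\[
    \bp_{\vec\mu}[\XXX]=\prod_j p_{\mu^{(j)}}[X_j],\qquad
    \bs_{\vec\mu}[\XXX]=\prod_j s_{\mu^{(j)}}[X_j],\qquad
    \bz_{\vec\mu}=\prod_j z_{\mu^{(j)}}.
\]
The scalar product is given by
$\langle\bp_{\vec\mu}[\XXX],\bp_{\vec\nu}[\XXX]\rangle=\delta_{\vec\mu,\vec\nu}\,\bz_{\vec\mu}$, and
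the $\bs_{\vec\mu}[\XXX]$ are orthonormal for it. For $1\leqslant r\leqslant k$, define
\[
    E_r=\sum_{\vec\mu\in I_r}\frac{\bp_{\vec\mu}[\XXX]}{\bz_{\vec\mu}}
       =\sum_{a_1+2a_2+\cdots+ra_r=r}h_{a_1}[X_1]\cdots h_{a_r}[X_r].
\]
The second expression shows that $E_r$ is the sum of all monomials of degree $r$, each taken once.
We also write $E_r$ for the set of these monomials, and put $\EEE=(E_1,\ldots,E_k)$.

The \defn{plethysm} $F[\EEE]$ is obtained by writing $F[\XXX]$ in power sums and replacing each
$p_i[X_r]$ by $p_i[E_r]$. Here $p_i[E_r]$ is the image of $E_r$ under
$p_t[X_j]\mapsto p_{it}[X_j]$, that is, under raising every variable to the $i$-th power. So for
both $\YYY=\XXX$ and $\YYY=\EEE$ we have
\begin{equation}\label{eq:powersum}
    p_i[Y_r]=\sum_{y\in Y_r}y^i.
\end{equation}

\subsection{The Frobenius characteristic map for $G_\pi$}
\label{sec:frobG}

The \defn{Frobenius characteristic} of a $G_\pi$-module $U$ with character $\chi_U$ is
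\begin{equation}\label{eq:phiG}
    \phi_{\pi}(U)[\XXX]
    =\frac1{|G_\pi|}\sum_{g\in G_\pi}\chi_U(g)\,\bp_{\ct(g)}[\XXX]
    =\sum_{\vec\mu}\chi_U(\vec\mu)\frac{\bp_{\vec\mu}[\XXX]}{\bz_{\vec\mu}},
\end{equation}
where $\vec\mu$ runs over the elements of $I_k$ having the type of $\pi$. By~\eqref{eq:frobenius},
$\phi_\pi(V^{\vec\lambda})=\bs_{\vec\lambda}$.

Let $\YYY$ be $\XXX$ or $\EEE$. A \defn{$\YYY$-coloring} $c$ of $\pi$ assigns to each block $B$ an
element $c(B)\in Y_{|B|}$. Its \defn{weight} is the monomial $\prod_B c(B)$. The group $G_\pi$ acts
on the right of the set $C_\YYY(\pi)$ of colorings by $c\cdot g=c\circ g^{-1}$, and this preserves
weights. Hence $\CC C_\YYY(\pi)\otimes_{G_\pi}U$ is graded by monomials. For any space
$T=\bigoplus_m T_m$ graded by monomials, let $\Dim T=\sum_m(\dim T_m)\,m$.

\begin{lemma}\label{lem:coloring}
For every $G_\pi$-module $U$,
\[
    \phi_\pi(U)[\YYY]=\Dim\big(\CC C_\YYY(\pi)\otimes_{G_\pi}U\big).
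\]
\end{lemma}

\begin{proof}
The tensor product is the space of coinvariants of $\CC C_\YYY(\pi)\otimes_\CC U$, where $g$ acts by
$c\otimes u\mapsto(c\circ g)\otimes gu$. In each weight, its dimension is the average of the traces
of the elements $g\in G_\pi$. A coloring is fixed by $g$ exactly when it is constant on each cycle
of $g$, so by~\eqref{eq:powersum} the weights of the fixed colorings add up to
$\bp_{\ct(g)}[\YYY]$. The graded trace of $g$ is thus $\chi_U(g)\,\bp_{\ct(g)}[\YYY]$, and the
average of these is $\phi_\pi(U)[\YYY]$.
\end{proof}

\subsection{Factoring monomials}
\label{sec:bijection}

Let $c$ be an $\XXX$-coloring of $\rho$ and let $f$ be a packing of $\rho$ into $\pi$. Multiply the
colors of the blocks that are packed into each $B\in\pi$:
\[
    (f_*c)(B)=\prod_{A:\,f(A)=B}c(A).
\]
This monomial has degree $|B|$, so $f_*c$ is an $\EEE$-coloring of $\pi$. It has the same weight
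as $c$.

\begin{prop}\label{prop:bijection}
The map $c\otimes f\mapsto f_*c$ is a weight-preserving isomorphism of right $G_\pi$-modules
\[
    \bigoplus_{\rho\in R}\CC C_\XXX(\rho)\otimes_{G_\rho}\CC P(\rho,\pi)\;\simeq\;\CC C_\EEE(\pi).
\]
\end{prop}

\begin{proof}
The left side has a basis indexed by the orbits of pairs $(c,f)$ under
$(c,f)\mapsto(c\circ g,f\circ g)$, where $\rho\in R$ and $g\in G_\rho$. The coloring $f_*c$ depends
only on the orbit, and $(fh)_*c=(f_*c)\circ h^{-1}$ for $h\in G_\pi$. It remains to show that each
$m\in C_\EEE(\pi)$ comes from exactly one orbit.

Factor each monomial $m(B)$ into variables, and form the multiset $S$ that has one label $(x,B)$
for each factor $x$ of each $m(B)$. A pair $(c,f)$ with $f_*c=m$ is the same as a way to hand out
the labels of $S$, one to each block of $\rho$, so that $(x,B)$ goes to a block of size $\deg x$.
Indeed, the block $A$ receives $(c(A),f(A))$, and $f$ is automatically a packing because
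$\deg m(B)=|B|$. The numbers $\deg x$, for $(x,B)$ in $S$, form a partition of $k$, so the labels can
be handed out for exactly one $\rho\in R$. Any two ways of doing so differ by a size-preserving
permutation of the blocks, that is, by an element of $G_\rho$.
\end{proof}

\begin{example}
Let $\pi=12|34$, let $x,y\in X_1$ be distinct and let $u\in X_2$. The $\EEE$-colorings of weight
$x^2y^2$ are $(x^2,y^2)$, $(xy,xy)$ and $(y^2,x^2)$. They come from $\rho=1|2|3|4$ with colors
$x,x,y,y$, whose six packings into $\pi$ fall into three classes when blocks of equal color may be
exchanged. The $\EEE$-colorings of weight $xyu$ are $(xy,u)$ and $(u,xy)$. They come from the two
packings of $\rho=1|2|34$ with colors $x,y,u$.
\end{example}

\section{The characters of $\Uk$}
\label{sec:characters}

We now prove the character formula, and then read off the restrictions to the maximal subgroups
and the numbers $b_{\vec\mu}^{\vec\nu}$.

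\subsection{The character formula}

For each $\vec\mu\in I_k$, let $\rho\in R$ have the type of $\vec\mu$ and choose
$d_{\vec\mu}\in G_\rho$ of cycle type $\vec\mu$. The \defn{Frobenius characteristic} of the character
$\chi_W$ of a $\Uk$-module $W$ is defined in \cite[Section~5.4]{OSSZ} as
\[
    \phi_{\Uk}(\chi_W)=\sum_{\vec\mu\in I_k}\chi_W(d_{\vec\mu})
    \frac{\bp_{\vec\mu}[\XXX]}{\bz_{\vec\mu}}.
\]
An element $g\in G_\rho$ satisfies $g=e_\rho ge_\rho$, so it has the same trace on $W$ as on
$e_\rho W$. Grouping the terms by type and using~\eqref{eq:phiG} gives
\begin{equation}\label{eq:split}
    \phi_{\Uk}(\chi_W)=\sum_{\rho\in R}\phi_\rho(e_\rho W)[\XXX].
\end{equation}

\begin{theorem}[{\cite[Theorem~5.4]{OSSZ}}]\label{thm:main}
For every set partition $\pi$ of $[k]$ and every $G_\pi$-module $V$, we have
$\phi_{\Uk}(\chi_{W(V)})=\phi_\pi(V)[\EEE]$. In particular, for all $\vec\lambda,\vec\mu\in I_k$ and
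every $d\in\Uk$ of cycle type $\vec\mu$,
\[
    \phi_{\Uk}\big(\chi^{\vec\lambda}_{\Uk}\big)=\bs_{\vec\lambda}[\EEE]
    \qquad\text{and}\qquad
    \chi^{\vec\lambda}_{\Uk}(d)=\big\langle\bs_{\vec\lambda}[\EEE],\bp_{\vec\mu}[\XXX]\big\rangle.
\]
\end{theorem}

\begin{proof}
Starting from~\eqref{eq:split}, we have
\begin{align*}
    \phi_{\Uk}(\chi_{W(V)})
    &=\sum_{\rho\in R}\Dim\big(\CC C_\XXX(\rho)\otimes_{G_\rho}\CC P(\rho,\pi)\otimes_{G_\pi}V\big)
        &&\text{by Lemmas~\ref{lem:packing} and~\ref{lem:coloring}}\\
    &=\Dim\big(\CC C_\EEE(\pi)\otimes_{G_\pi}V\big)
        &&\text{by Proposition~\ref{prop:bijection}}\\
    &=\phi_\pi(V)[\EEE]
        &&\text{by Lemma~\ref{lem:coloring}.}
\end{align*}
For $V=V^{\vec\lambda}$ this is $\bs_{\vec\lambda}[\EEE]$. The scalar product with
$\bp_{\vec\mu}[\XXX]$ extracts the character value at $d_{\vec\mu}$, which is also the value at $d$
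by Lemma~\ref{lem:class}.
\end{proof}

\begin{example}
Let $k=4$ and $\vec\lambda=(\varnothing,(1,1),\varnothing,\varnothing)$. Write $p_i=p_i[X_1]$ and
$q_i=p_i[X_2]$, so that $E_2=\frac12(p_1^2+p_2)+q_1$. Then
\[
    s_{11}[E_2]=\frac{E_2^2-p_2[E_2]}2
    =-\frac{q_2}{2}+\frac{q_1^2}{2}+\frac{p_2q_1}{2}+\frac{p_1^2q_1}{2}
     -\frac{p_4}{4}-\frac{p_2^2}{8}+\frac{p_2p_1^2}{4}+3\,\frac{p_1^4}{24}.
\]
The denominators are the numbers $\bz_{\vec\mu}$, so the nonzero character values are
$-1$, $1$, $1$, $1$, $-1$, $-1$, $1$, $3$. This agrees with the table in \cite[Example~5.5]{OSSZ}.
\end{example}

\subsection{Restrictions and merged cycles}

The character table is factored in two ways in \cite[Section~5.5]{OSSZ}, each time with one
unitriangular factor. The formulas for the entries of both unitriangular matrices follow from
Theorem~\ref{thm:main}.

\begin{cor}\label{cor:restriction}
Let $\vec\lambda,\vec\nu\in I_k$, and let $\rho\in R$ have the type of $\vec\nu$. The multiplicity of
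$V^{\vec\nu}$ in $e_\rho W^{\vec\lambda}$ is
$\langle\bs_{\vec\lambda}[\EEE],\bs_{\vec\nu}[\XXX]\rangle$. The restriction of $W^{\vec\lambda}$ to
$\Sg_k$ has Frobenius characteristic
$s_{\lambda^{(1)}}[s_1]\,s_{\lambda^{(2)}}[s_2]\cdots s_{\lambda^{(k)}}[s_k]$.
\end{cor}

\begin{proof}
Take $W=W^{\vec\lambda}$ in~\eqref{eq:split}. For the first claim, compare coefficients of
$\bs_{\vec\nu}[\XXX]$. For the second, set the variables of $X_2,\ldots,X_k$ to zero. This turns
$E_r$ into $s_r[X_1]$, and only the term with $G_\rho=\Sg_k$ survives.
\end{proof}

Let $b_{\vec\mu}^{\vec\nu}$ be the number of elements $d'$ obtained by merging components of
$d_{\vec\mu}$ such that $\tp(d')=\bt(d')$ and $\ct(d')=\vec\nu$.

\begin{cor}[{\cite[Corollary~5.3]{OSSZ}}]\label{cor:b}
For $\vec\mu,\vec\nu\in I_k$, we have
$b_{\vec\mu}^{\vec\nu}=\langle\bp_{\vec\nu}[\EEE],\bp_{\vec\mu}[\XXX]\rangle/\bz_{\vec\nu}$.
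\end{cor}

\begin{proof}
Let $V$ be an irreducible $G_\pi$-module with $\pi\in R$. In~\eqref{eq:summands}, the element
$d_{\vec\mu}$ kills the summand indexed by $\gamma$ unless $\bt(d_{\vec\mu})\leqslant\gamma$. In that
case it acts there as $d'=d_{\vec\mu}e_\gamma$, the unique merging of $d_{\vec\mu}$ with
$\bt(d')=\gamma$, and maps the summand into the one indexed by $\tp(d')$. If $\tp(d')=\gamma$, then
the induced map on $V$ is $\ell_\gamma^{-1}d'\ell_\gamma\in G_\pi$, which has the cycle type of $d'$.
Computing the trace of $d_{\vec\mu}$ in this way and by Theorem~\ref{thm:main} gives
\[
    \sum_{\vec\nu}\chi_V(\vec\nu)\,b_{\vec\mu}^{\vec\nu}
    =\sum_{\vec\nu}\chi_V(\vec\nu)\,
     \frac{\langle\bp_{\vec\nu}[\EEE],\bp_{\vec\mu}[\XXX]\rangle}{\bz_{\vec\nu}},
\]
where $\vec\nu$ runs over the elements of $I_k$ having the type of $\pi$. The character table of
$G_\pi$ is invertible, so the coefficients of each $\chi_V(\vec\nu)$ on the two sides are equal.
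\end{proof}

\end{document}
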